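\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tW}{\widetilde W}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{An elementary proof of the tropical Poincar\'e formula}
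\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical Poincar\'e formula of Gross and Shokrieh expresses the classes of the effective loci in the Jacobian of a metric graph through powers of the theta divisor. We give a short proof, for both homological and numerical equivalence, based on the Cauchy--Binet formula and Stokes' theorem. We also show, without any divisor theory on graphs, that the effective loci are pure-dimensional and balanced with weight one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

In the Jacobian of a compact Riemann surface of genus $g$, the sums of $d\le g$ points of the curve form a subvariety with homology class $[\Theta]^{g-d}/(g-d)!$. This is Poincar\'e's formula (see, e.g., \cite[Theorem 11.2.1]{BL}).

A compact connected metric graph $\Gamma$ of genus $g$ also has a Jacobian $\Jac(\Gamma)$, a theta divisor $\Theta$, and an Abel--Jacobi map $\Phi\colon\Gamma\to\Jac(\Gamma)$ \cite{MZ08}. Write $\tW_d$ for the set of sums of $d$ points of $\Phi(\Gamma)$. Brannetti, Melo, and Viviani \cite[\S7]{BMV} asked for a Poincar\'e formula in this setting, and Gross and Shokrieh proved it in \cite[Theorem A]{GS}. Ghosh and Shokrieh \cite{GhS} later recovered it from a tropical Fourier--Mukai transform. A converse, the tropical Matsusaka criterion, is due to Ji \cite{Ji}.

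\subsection{Our contribution}

We give a new proof of the theorem of Gross and Shokrieh, including the existence of the cycle $[\tW_d]$.

\begin{introthm}[= Theorem \ref{thm:main}]\label{thm:A}
Let $0\le d\le g$. The set $\tW_d$ is purely $d$-dimensional, and giving it weight one defines a tropical cycle $[\tW_d]$. The cycles
\[
(g-d)!\,[\tW_d]\qquad\text{and}\qquad[\Theta]^{g-d}
\]
are homologically equivalent and numerically equivalent.
\end{introthm}

The proof in \cite{GS} draws on three bodies of theory. The construction of $[\tW_d]$ rests on the semibreak divisors of \cite{GST}. The two homology classes are computed with line bundles, Chern classes, Pontryagin products, and the sheaf-theoretic results of \cite{GSsheaf}. The numerical statement then needs algebraic equivalence and Verdier duality. The approach of \cite{GhS} builds on the line bundles and homological calculus of \cite{GS}.

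We use none of these. To a $k$-cycle $A$ we attach a quadratic form $q_A$ on the constant $k$-forms, given by a finite sum over the cells of $A$. The polarization provides a Euclidean norm $|\cdot|$ on such forms, and the proof has four steps.
\begin{enumerate}
\item The form $q_A$ is the homology class of $A$ written as a tensor. By averaging over translations, it also determines all intersection numbers of $A$.
\item The push-forward $Z_d$ of $[\Gamma^d]/d!$ has the form $|\cdot|^2$. This is the Cauchy--Binet formula.
\item We have $Z_d=[\tW_d]$. The weights are one because step (2) forces this for $d=g$. The support is all of $\tW_d$ because $\Gamma$ is connected.
\item The cycle $[\Theta]^{g-d}$ has the form $(g-d)!\,|\cdot|^2$, by Stokes' theorem.
\end{enumerate}
From tropical intersection theory we take only the basic operations on cycles, which are stated in \S\ref{subsec:operations}.

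Several ingredients have precedents. Cycle classes are written as symmetric tensors in Zharkov's account of an idea of Kontsevich \cite{Zha}. The averaging in (1) is a standard device of translative integral geometry (see, e.g., \cite{SW}). For $d=g$, An, Baker, Kuperberg, and Shokrieh \cite{ABKS} deduce the matrix-tree theorem from a tiling of the Jacobian by parallelotopes, and the start of (3) runs their argument backwards. The conclusion of (3) is due to \cite[Theorem E]{GST} and \cite[\S8]{GS}; to our knowledge its proof here is new. Finally, (4) is a special case of the tropical Poincar\'e--Lelong formula \cite{Lag,GK}, and we prove this case directly.

\subsection{The structure of this paper}

Definitions are collected in \S\S\ref{sec:cycles}--\ref{sec:jacobians}. Step (1) is in \S\ref{sec:equivalence}, steps (2) and (3) are in \S\ref{sec:tautological}, and step (4) completes the proof in \S\ref{sec:formula}.

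\subsection*{Notation}
A \emph{general} point of a polyhedral set is a point outside a suitable polyhedral subset of smaller dimension. Edges and cells are closed.

\section{Tropical cycles on real tori}\label{sec:cycles}

Let $V$ be a $g$-dimensional real vector space with an inner product $Q$, and let $N,\Lambda\subset V$ be lattices that are dual to each other with respect to $Q$. We work on the torus $X=V/\Lambda$ with the integral structure given by $N$. Fix orthonormal coordinates $x_1,\dots,x_g$ on $V$. The space $\ext kV^*$ of constant $k$-forms carries the norm $|\cdot|$ for which the monomials $dx_I$ are orthonormal.

\subsection{Tropical cycles}

Let $\sigma\subset V$ be a $k$-dimensional polytope with $N$-rational slopes, and let $N_\sigma$ be the lattice of vectors in $N$ parallel to it. We choose a generator $\eta_\sigma$ of $\ext kN_\sigma$, which orients $\sigma$. We normalize the Lebesgue measure $\vol$ on $\sigma$ so that $N_\sigma$ has covolume one. Thus
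\begin{equation}\label{eq:integral}
\int_\sigma\alpha=\vol(\sigma)\,\alpha(\eta_\sigma)\qquad\text{for }\alpha\in\ext kV^*.
\end{equation}
Volumes in $X$ are likewise normalized by $N$, and $\det\in\ext gV^*$ denotes a form with value $\pm1$ on the bases of $N$. For a facet $\tau$ of $\sigma$, let $n_{\sigma\tau}$ be the vector that is orthogonal to $\tau$, points out of $\sigma$, and satisfies $n_{\sigma\tau}\wedge\eta_\tau=\pm\eta_\sigma$. So $-n_{\sigma\tau}$ represents the usual primitive normal vector.

A \emph{tropical $k$-cycle} $A$ on $X$ is a $\Lambda$-periodic, locally finite complex of rational polytopes in $V$, of pure dimension $k$, with periodic integer weights $w_\sigma$ on the $k$-cells, such that the \emph{balancing condition}
\begin{equation}\label{eq:balancing}
\sum_{\sigma\supset\tau}w_\sigma n_{\sigma\tau}=0
\end{equation}
holds at every $(k-1)$-cell $\tau$. Cycles are taken up to subdivision and cells of weight zero.\footnote{A cycle given in local charts, as in \cite{GS}, is carried by such a complex. Indeed, a rational hyperplane through $x$ is orthogonal to some nonzero $\lambda\in\Lambda$. For large integers $m$, it agrees near $x$ with a wall of the Voronoi decomposition of $\{x\pm\lambda/m\}+\Lambda$, which is periodic and rational. As $X$ is compact, the common refinement of finitely many such decompositions will do.} The \emph{support} $|A|\subseteq X$ is the image of the cells of nonzero weight. We write $\sum_{\sigma\in A}$ for a sum over the $k$-cells modulo $\Lambda$.

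Suppose that, near some point, $|A|$ lies in a $k$-dimensional affine space. Then \eqref{eq:balancing} says that the weight does not jump across walls, so $A$ is a constant multiple of that space near the point. We call this the \emph{constancy principle}. In particular, every $g$-cycle is a multiple of the cycle $[X]$ of weight one.

\subsection{Operations on cycles}\label{subsec:operations}

We need three standard constructions, each of which produces a tropical cycle.

\emph{Push-forward} \cite[\S\S4, 7]{AR}. Under a proper morphism, a $k$-cell whose image has smaller dimension is discarded. Any other $k$-cell $\sigma$ contributes its image $\sigma'$, weighted by $w_\sigma$ times the index of the image of $N_\sigma$ in $N_{\sigma'}$. Weights add where images overlap.

\emph{Intersection with a divisor} \cite[\S\S3, 6, 9]{AR}. Let $D$ be a Cartier divisor, given on $V$ by a piecewise affine function $f$ with integral slopes. Subdivide $A$ so that the restriction $f_\sigma$ to each cell is affine. In the min-convention, the $(k-1)$-cycle $D\cdot A$ has weights
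\begin{equation}\label{eq:divisor}
w_\tau=\sum_{\sigma\supset\tau}w_\sigma\,df_\sigma(n_{\sigma\tau}).
\end{equation}
It equals the intersection product of $A$ with the cycle $[D]=D\cdot[X]$.

\emph{Intersection numbers} (\cite{FS}, \cite[Theorem 4.4]{Katz}, \cite{Rau}). Let $A$ and $C$ have complementary dimensions. For general $v\in X$, the cycles $A$ and $C+v$ meet in finitely many points of $X$, each a transverse intersection of the interiors of maximal cells $\sigma$ and $\tau+v$. Let $I(v)$ count these points with multiplicities $w_\sigma w_\tau|\det(\eta_\sigma\wedge\eta_\tau)|$. The \emph{displacement rule} says that the degree $\int_XA\cdot C$ of the intersection product equals $I(v)$ for all general $v$ sufficiently close to $0$.

\subsection{The tropical cycle class map}

On a torus, tropical homology is singular homology with constant coefficients: $H_{k,k}(X)=H_k(X;\ext kN)$. The \emph{cycle class} $\cyc(A)$ is the class of the chain $\sum_{\sigma\in A}w_\sigma\,\sigma\otimes\eta_\sigma$ (see \cite{MZ14,JRS} and \cite[\S5]{GSsheaf}). Orientation conventions change it by a sign depending only on $k$, which does not matter here.

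Two $k$-cycles $A$ and $B$ are \emph{homologically equivalent} if $\cyc(A)=\cyc(B)$. They are \emph{numerically equivalent} if $\int_XA\cdot C=\int_XB\cdot C$ for all $(g-k)$-cycles $C$.

\section{Tropical Jacobians}\label{sec:jacobians}

We follow \cite{MZ08}. Let $\Gamma$ be a compact connected metric graph of genus $g$. Theorem \ref{thm:A} is trivial for $g=0$, and pruning a leaf changes none of the objects in it. So we assume that $g\geq1$ and that $\Gamma$ has no leaves. Fix a loopless model of $\Gamma$, with oriented edges $e\in E$ of lengths $\ell_e$.

\subsection{The Abel--Jacobi map}

Give the space of flows $H_1(\Gamma;\R)\subseteq\R^E$ the inner product $\sum_e\ell_e\omega_e\omega'_e$. Let $V$ be its dual space, with the dual inner product $Q$. Let $N=\Hom(H_1(\Gamma;\Z),\Z)$, and let $\Lambda$ be the image of $H_1(\Gamma;\Z)$ under the isometry $H_1(\Gamma;\R)\cong V$. These lattices are dual to each other, and $\Jac(\Gamma)$ is the torus $X=V/\Lambda$.

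Let $\delta_e\in N$ be the functional $\omega\mapsto\omega_e$. The definition of the inner product reads
\begin{equation}\label{eq:norm}
|\omega|^2=\sum_{e\in E}\ell_e\,\omega(\delta_e)^2\qquad\text{for }\omega\in V^*.
\end{equation}
In particular, the vectors $\delta_e$ span $V$.

The \emph{Abel--Jacobi map} $\Phi\colon\Gamma\to X$ integrates flows along a path from a base point. It therefore has constant velocity $\delta_e$ on the edge $e$. The outgoing velocities at a vertex sum to zero, so $\Phi$ is a morphism. Hence so is
\[
\Phi^d\colon\Gamma^d\to X,\qquad(p_1,\dots,p_d)\mapsto\Phi(p_1)+\dots+\Phi(p_d).
\]
Its image is $\tW_d$. We have $\tW_0=\{0\}$ and $\tW_d=\tW_{d-1}+\Phi(\Gamma)$.

\subsection{The theta divisor}

Define two functions on $V$ by
\[
\theta(x)=\min_{\lambda\in\Lambda}\Bigl(Q(\lambda,x)+\tfrac12|\lambda|^2\Bigr),\qquad
\psi(x)=\theta(x)+\tfrac12|x|^2=\tfrac12\min_{\lambda\in\Lambda}|x+\lambda|^2 .
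\]
The function $\psi$ is $\Lambda$-periodic. So translation by an element of $\Lambda$ changes $\theta$ by an integral affine function, and $\theta$ defines a Cartier divisor on $X$. This is the \emph{theta divisor} $\Theta$.

\begin{rem}
All weights of $[\Theta]=\Theta\cdot[X]$ are one. Indeed, if $\lambda\ne\mu$ both attain the minimum at $x$, then strict convexity of $|\cdot|^2$ leaves no point of $\Lambda$ between them. So the jump $Q(\lambda-\mu,\cdot)$ in the slope of $\theta$ is primitive.
\end{rem}

\section{Homological and numerical equivalence}\label{sec:equivalence}

\begin{defn}
The \emph{quadratic form} of a tropical $k$-cycle $A$ on $X$ is
\[
q_A(\alpha)=\sum_{\sigma\in A}w_\sigma\vol(\sigma)\,\alpha(\eta_\sigma)^2,\qquad\alpha\in\ext kV^*.
\]
\end{defn}

It is unchanged by subdivision and additive in $A$.

\begin{example}\label{ex:torus}
We have $q_{[X]}=|\cdot|^2$. Indeed, if $N$ has Euclidean covolume $c$, then the dual lattice $\Lambda$ has Euclidean covolume $c^{-1}$. Hence $\vol(X)=c^{-2}$, and $q_{[X]}(dx_1\wedge\dots\wedge dx_g)=c^{-2}c^2=1$.
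\end{example}

\begin{prop}\label{prop:equivalence}
Two tropical $k$-cycles with the same quadratic form are homologically equivalent and numerically equivalent.
\end{prop}

\begin{proof}
Let $A$ be a $k$-cycle. The group $H_{k,k}(X)=\ext k\Lambda\otimes\ext kN$ is a lattice in $\ext kV\otimes\ext kV$, so $\cyc(A)$ is determined by its pairings with the tensors $\alpha\otimes\beta$ of constant $k$-forms. By \eqref{eq:integral}, these are
\[
\sum_{\sigma\in A}w_\sigma\,\beta(\eta_\sigma)\int_\sigma\alpha=\sum_{\sigma\in A}w_\sigma\vol(\sigma)\,\alpha(\eta_\sigma)\,\beta(\eta_\sigma).
\]
This is the symmetric bilinear form of $q_A$. Thus $q_A$ determines $\cyc(A)$.

Now let $C$ be a $(g-k)$-cycle, and let $I(v)$ be as in \S\ref{subsec:operations}. For every $u\in X$, the displacement rule gives $I(v)=\int_XA\cdot(C+u)$ for all general $v$ near $u$. General points are dense, so the right side is locally constant in $u$, hence constant. Therefore $I(v)=\int_XA\cdot C$ for almost all $v$.

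The points where $\sigma$ meets $\tau+v$ in $X$ correspond to the preimages of $v$ under the map $\sigma\times\tau\to X$, $(a,b)\mapsto a-b$. This map multiplies volumes by $|\det(\eta_\sigma\wedge\eta_\tau)|$. Integrating $I(v)$ over $X$ therefore gives
\begin{align*}
\vol(X)\int_XA\cdot C
&=\sum_{\sigma\in A}\sum_{\tau\in C}w_\sigma w_\tau\vol(\sigma)\vol(\tau)\det(\eta_\sigma\wedge\eta_\tau)^2\\
&=\sum_{\tau\in C}w_\tau\vol(\tau)\;q_A\bigl(\det(\,\cdot\wedge\eta_\tau)\bigr).
\end{align*}
Thus $q_A$ also determines $\int_XA\cdot C$.
\end{proof}

\section{Tautological cycles}\label{sec:tautological}

From now on $X=\Jac(\Gamma)$ and $0\le d\le g$. For a set $S$ of $d$ edges, taken in any order, put
\[
B_S=\prod_{e\in S}e\subseteq\Gamma^d,\qquad\ell_S=\prod_{e\in S}\ell_e,\qquad\delta_S=\bigwedge_{e\in S}\delta_e,
\]
and let $\Phi_S$ be the restriction of $\Phi^d$ to the box $B_S$. Call $S$ \emph{independent} if $\delta_S\neq0$. In that case $\delta_S$ is $m_S$ times a primitive element of $\ext dN$, where the positive integer $m_S$ is the lattice index of $\Phi_S$.

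The cells of $\Gamma^d$ on which $\Phi^d$ has rank $d$ are the boxes of the independent sets, each in its $d!$ orderings. So $\Phi^d_*[\Gamma^d]=d!\,Z_d$, where $Z_d$ is a tropical $d$-cycle with support $\bigcup_{S\text{ independent}}\Phi_S(B_S)$. Its weight at a general point $x$ of the support is
\begin{equation}\label{eq:weight}
Z_d(x)=\sum_{S\text{ independent}}m_S\cdot\#\Phi_S^{-1}(x).
\end{equation}
We compute the quadratic form of $Z_d$, and then show that $Z_d=[\tW_d]$.

\begin{lemma}\label{lem:form}
We have $q_{Z_d}=|\cdot|^2$.
\end{lemma}

\begin{proof}
An independent set $S$ contributes a parallelotope with weight $m_S$, volume $m_S\ell_S$, and $\eta=\pm\delta_S/m_S$. Hence
\[
q_{Z_d}(\alpha)=\sum_{S\subseteq E,\ \#S=d}\ell_S\,\alpha(\delta_S)^2 .
\]
By \eqref{eq:norm}, the map $V^*\to\R^E$, $\omega\mapsto(\sqrt{\ell_e}\,\omega(\delta_e))_e$, is an isometric embedding for the standard norm on $\R^E$. By Cauchy--Binet, so is its $d$-th exterior power $\alpha\mapsto(\sqrt{\ell_S}\,\alpha(\delta_S))_S$. Thus the sum equals $|\alpha|^2$.
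\end{proof}

\begin{lemma}\label{lem:weights}
The cycle $Z_d$ has weight one on its support.
\end{lemma}

\begin{proof}
The $g$-cycle $Z_g$ is a multiple of $[X]$. By Lemma \ref{lem:form} and Example \ref{ex:torus} they have the same quadratic form, so $Z_g=[X]$.

Let $\sigma$ be a $d$-cell in the support of $Z_d$. Since the $\delta_e$ span $V$, there is a set $T$ of $g-d$ edges with $\eta_\sigma\wedge\delta_T\ne0$. Then $\sigma+\Phi_T(B_T)$ has dimension $g$, so we can choose a general $x\in\sigma$ and a point $p\in B_T$ such that $y=x+\Phi_T(p)$ is general in $X$.

Every $S$ that contributes to $Z_d(x)$ has $\delta_S=\pm m_S\eta_\sigma$. Hence $S$ is disjoint from $T$, the set $S\cup T$ is independent, and $m_S$ divides $m_{S\cup T}$. Moreover, appending $p$ injects $\Phi_S^{-1}(x)$ into $\Phi_{S\cup T}^{-1}(y)$. Comparing the sums \eqref{eq:weight} term by term, we get $1\le Z_d(x)\le Z_g(y)=1$.
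\end{proof}

\begin{lemma}\label{lem:support}
The support of $Z_d$ is $\tW_d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d\geq1$, and suppose that $\tW_d\setminus|Z_d|$ is nonempty. This set is open in the polyhedral set $\tW_d$, and it is covered by images of cells on which $\Phi^d$ has rank less than $d$. So it contains a point $x$ near which $\tW_d$ lies in $x+L$, for some linear subspace $L\subset V$ of dimension $d-1$. Consider the nonempty closed set
\[
U=\{p\in\Gamma\mid x-\Phi(p)\in\tW_{d-1}\}.
\]
Let $p\in U$ and put $y=x-\Phi(p)$. We make two observations.
\begin{itemize}
\item[(a)] Since $y+\Phi(\Gamma)\subseteq\tW_d$, we have $\delta_e\in L$ for every edge $e$ containing $p$.
\item[(b)] Since $\tW_{d-1}+\Phi(p)\subseteq\tW_d$, the set $\tW_{d-1}$ lies in $y+L$ near $y$. It contains $y$, and by induction it is the support of a $(d-1)$-cycle. By the constancy principle, it contains a neighborhood of $y$ in $y+L$.
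\end{itemize}
For $p'$ near $p$, the point $x-\Phi(p')$ lies near $y$ in $y+L$ by (a), and hence in $\tW_{d-1}$ by (b). So $U$ is open. As $\Gamma$ is connected, $U=\Gamma$. Now (a) puts every $\delta_e$ in $L$, which is impossible because $\dim L<g$.
\end{proof}

\section{The tropical Poincar\'e formula}\label{sec:formula}

\subsection{Powers of the theta divisor}

\begin{prop}\label{prop:stokes}
For every tropical $(k+1)$-cycle $A$ on $X$ and every $\alpha\in\ext kV^*$,
\[
q_{\Theta\cdot A}(\alpha)=\sum_{i=1}^gq_A(dx_i\wedge\alpha).
\]
\end{prop}

\begin{proof}
Subdivide $A$ so that $\theta$ is affine on each cell. On a maximal cell $\sigma$ we have $d\psi_\sigma=d\theta_\sigma+\sum_ix_i\,dx_i$. So the function $h_\sigma=(d\psi_\sigma\wedge\alpha)(\eta_\sigma)$ on $\sigma$ is affine, with differential $\sum_i(dx_i\wedge\alpha)(\eta_\sigma)\,dx_i$. Stokes' theorem for the $k$-form $h_\sigma\alpha$ on $\sigma$ reads
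\begin{equation}\label{eq:stokes}
\vol(\sigma)\sum_{i=1}^g(dx_i\wedge\alpha)(\eta_\sigma)^2
=\sum_{\tau\subset\sigma}\alpha(\eta_\tau)\int_\tau(d\psi_\sigma\wedge\alpha)(n_{\sigma\tau}\wedge\eta_\tau)\,d\!\vol ,
\end{equation}
where $\tau$ runs over the facets of $\sigma$. Here we used the boundary orientation $n_{\sigma\tau}\wedge\eta_\tau=\eta_\sigma$, but each term on the right is independent of the sign of $\eta_\tau$.

At a point $x\in\tau$, with $n=n_{\sigma\tau}$, the integrand is
\[
d\theta_\sigma(n)\,\alpha(\eta_\tau)+\Bigl[Q(x,n)\,\alpha(\eta_\tau)-(d\psi_\tau\wedge\iota_n\alpha)(\eta_\tau)\Bigr],
\]
where $\iota_n$ is contraction with $n$. The bracket is a linear function of $n\in V$ that does not otherwise depend on $\sigma$. By \eqref{eq:balancing}, it cancels in the weighted sum over all $\sigma\supset\tau$. By \eqref{eq:divisor}, what remains of that sum is $w_\tau\,\alpha(\eta_\tau)$, where $w_\tau$ is the weight of $\tau$ in $\Theta\cdot A$.

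Now multiply \eqref{eq:stokes} by $w_\sigma$ and sum over $\sigma$ modulo $\Lambda$. The left side gives $\sum_iq_A(dx_i\wedge\alpha)$. Because $\psi$ is periodic, each term on the right depends only on the $\Lambda$-orbit of the pair $(\sigma,\tau)$. We may therefore group the terms by $\tau$ modulo $\Lambda$, and we obtain $\sum_\tau w_\tau\vol(\tau)\,\alpha(\eta_\tau)^2=q_{\Theta\cdot A}(\alpha)$.
\end{proof}

\begin{cor}\label{cor:theta}
The quadratic form of $[\Theta]^{g-d}$ is $(g-d)!\,|\cdot|^2$.
\end{cor}

\begin{proof}
For $d=g$ this is Example \ref{ex:torus}. For a $d$-form $\alpha=\sum_Ia_I\,dx_I$ we have
\[
\sum_{i=1}^g|dx_i\wedge\alpha|^2=\sum_{i=1}^g\sum_{I\not\ni i}a_I^2=(g-d)\,|\alpha|^2 .
\]
The claim now follows from Proposition \ref{prop:stokes} by descending induction on $d$.
\end{proof}

\subsection{The proof of the formula}

\begin{thm}\label{thm:main}
For $0\le d\le g$, the set $\tW_d$ is the support of a tropical $d$-cycle $[\tW_d]$ of weight one. The cycle $(g-d)!\,[\tW_d]$ is homologically and numerically equivalent to $[\Theta]^{g-d}$.
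\end{thm}

\begin{proof}
By Lemmas \ref{lem:weights} and \ref{lem:support}, the first assertion holds with $[\tW_d]=Z_d$. By Lemma \ref{lem:form} and Corollary \ref{cor:theta}, the cycles $(g-d)!\,[\tW_d]$ and $[\Theta]^{g-d}$ have the same quadratic form. Proposition \ref{prop:equivalence} finishes the proof.
\end{proof}

\subsection{Consequences}

The intersection numbers of \cite[Corollary B]{GS} follow as they do there.

\begin{cor}
We have $\int_X[\Theta]^g=g!$ and $\int_X[\tW_d]\cdot[\tW_{g-d}]=\binom gd$.
\end{cor}

\begin{proof}
The first equality is the case $d=0$ of Theorem \ref{thm:main}. Applying the theorem to each factor turns the second number into $\int_X[\Theta]^g/(d!\,(g-d)!)$.
\end{proof}

\end{document}
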